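\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bone}{\mathbf 1}
\newcommand{\curr}[1]{[\![#1]\!]}

\title[Minimal polyhedral disks in maximum norm spaces]{A short proof of Z\"ust's theorem on minimal polyhedral disks in maximum norm spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

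\begin{document}

\begin{abstract}
Distance functions to $n$ points map the geodesic circle onto a polygon in $\R^n$ with the maximum norm. For $n=2,3,4$, Z\"ust determined the least mass of a metric current filling this polygon and showed that an embedded polyhedral disk attains it. We give a shorter proof. The disks for $n=3$ and $n=4$ come from one formula, whose mass is quadratic in a parameter. The lower bound comes from three disjoint sets when $n=3$ and from inclusion--exclusion when $n=4$. No injective hull is needed. We also recover the bound $11\pi^2/20$ in Gromov's filling area problem.
\end{abstract}
\maketitle

\section{Introduction}

Among the compact orientable Riemannian surfaces that bound a circle of length $2\pi$ without shortening any of its distances, the round hemisphere is expected to have the least area. This is Gromov's filling area conjecture~\cite{G}.

Let $\mathbb S^1$ be the circle $\R/2\pi\Z$ with its intrinsic distance $d$. The functions $\pi/2-d(\,\cdot\,,i\pi/n)$, $1\le i\le n$, map it onto an oriented polygon $S_n$ in $\ell^n_\infty=(\R^n,\|\cdot\|_\infty)$. Let $\Fill(S_n)$ be the infimum of the masses of all Ambrosio--Kirchheim currents~\cite{AK} bounded by $S_n$. Z\"ust~\cite{Z} proved that for $n=2,3,4$ the polygon $S_n$ bounds an embedded polyhedral disk $D_n$ with
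\begin{equation}\label{eq:main}
\bM(D_n)=\Fill(S_n)=
\begin{cases}
\frac12\pi^2,&n=2,3,\\
\frac{11}{20}\pi^2,&n=4.
\end{cases}
\end{equation}
We give a simpler proof of this theorem, which uses no result of~\cite{Z}.

The case $n=4$ implies that every Riemannian filling of $\mathbb S^1$, orientable or not, has area at least $11\pi^2/20\approx5.428$; see Corollary~\ref{cor:riemannian}. Earlier bounds for the same class are $\sqrt3\,\pi^2/4$, due to Briggs and Wells~\cite{BW}, and $14\zeta(3)/\pi\approx5.357$, due to Chen, Li and Zhong~\cite{CLZ}, who also reach $5.40154$ in the orientable case.

The proof in~\cite{Z} first determines the injective hull of $S_n$ and retracts all competitors onto it. It then treats $n=3$ and $n=4$ separately. The disk $D_4$, found with the help of numerical minimization, has $40$ faces given by the coordinates of their vertices, and its mass is read from a table of $30$ projected areas. The lower bound uses a calibration found by linear programming and verified by a case analysis.

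We keep the principle of bounding mass by coordinate projections and simplify each of these steps. The injective hull is replaced by a truncation of four linear functions, which is needed only for $n=4$. Both disks are obtained by lifting one tiling of the regular $2n$-gon, so they are embedded by construction. The tiling depends on a parameter $t$, and its central tile lifts to a single flat face. Finally, we write Z\"ust's weights for $n=4$ as polynomials in indicator functions with a free threshold $a$. The calibration condition then follows, with no cases, from the inequality $q+q'\le1+qq'$ for $q,q'\in\{0,1\}$. The outcome for $n=4$ is
\[
\frac{44}5-20\Bigl(a-\frac15\Bigr)^2
\le\frac{16}{\pi^2}\Fill(S_4)
\le\frac{44}5+20\Bigl(t-\frac25\Bigr)^2,
\qquad 0<a,t\le\frac12.
\]
Thus the constants of~\cite{Z} need not be known in advance: they appear on completing two squares.

Section~\ref{sec:currents} contains the two facts about mass that we need. Section~\ref{sec:polygons} proves~\eqref{eq:main} and derives the bounds for fillings of the circle.

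\section{Currents and mass}\label{sec:currents}

\subsection{Currents}

Let $T$ be a $2$-current in a complete metric space $X$, in the sense of~\cite{AK}. Its mass measure $\|T\|$ is the least finite Borel measure such that
\begin{equation}\label{eq:mass}
|T(\varphi\,df_1\wedge df_2)|\le\int_X|\varphi|\,d\|T\|
\end{equation}
for all bounded Lipschitz $\varphi$ and all $1$-Lipschitz $f_1,f_2$, and $\bM(T)=\|T\|(X)$. The action of $T$ and the inequality~\eqref{eq:mass} extend to bounded Borel functions $\varphi$. Push-forward by a $1$-Lipschitz map commutes with $\partial$ and does not increase mass; see~\cite[\S2]{AK}. A current is normal if its boundary also has finite mass.

The following lemma is a standard form of Besicovitch's inequality~\cite{Bes}; compare~\cite[Proposition~4.2]{Z}. We write $\curr R$ for integration over $R$.

\begin{Lem}\label{lem:projection}
Let $T$ be a normal $2$-current in $X$, and let $f:X\to\ell^2_\infty$ be $1$-Lipschitz with $f_\#\partial T=\partial\curr R$ for a rectangle $R$. Then
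\[
\|T\|(f^{-1}(A))\ge\cL^2(A\cap R)\qquad\text{for every Borel set }A\subset\R^2.
\]
\end{Lem}

\begin{proof}
By~\cite[Theorem~3.7]{AK}, a normal $2$-current in $\R^2$ is integration against a function $u\in L^1(\R^2)$ of bounded variation, and the Euclidean mass measure of its boundary is $|Du|$. For the cycle $f_\#T-\curr R$, the function $u$ is constant and integrable, hence zero. Therefore
\[
\cL^2(A\cap R)=T\bigl((\bone_A\circ f)\,df_1\wedge df_2\bigr)\le\|T\|(f^{-1}(A)).\qedhere
\]
\end{proof}

\subsection{Mass}

In $\ell^n_\infty$, a parallelogram with edge vectors $u,w$ has mass
\[
\mu(u\wedge w)\coloneqq\max_{i<j}|u_iw_j-u_jw_i|,
\]
and a triangle with these edge vectors has half this mass. Indeed, a $1$-Lipschitz function on the plane of the face is differentiable almost everywhere, and by the Hahn--Banach theorem each differential extends to a convex combination of the forms $\pm dx_i$. So the functions in~\eqref{eq:mass} satisfy $|(df_1\wedge df_2)(u,w)|\le\mu(u\wedge w)$, with equality for a suitable pair of coordinates.

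\section{Polygonal approximations of the circle}\label{sec:polygons}

We multiply all lengths by $n/\pi$. The circle becomes $\R/2n\Z$, and $S_n$ becomes the polygon $\Gamma_n$ parametrized by
\[
\rho_n(\theta)\coloneqq\bigl(n/2-d(\theta,i)\bigr)_{i=1}^n.
\]
A \emph{filling} of $\Gamma_n$ is a $2$-current in $\ell^n_\infty$ with this oriented boundary. In the new scale, the values in~\eqref{eq:main} are $2$, $9/2$ and $44/5$.

The vertices of $\Gamma_n$ are $v_i\coloneqq\rho_n(i)$, with indices modulo $2n$. Since $d(\theta,i)+d(\theta,i+n)=n$, we have $v_{i+n}=-v_i$, and the linear isometry
\[
\sigma(x_1,\ldots,x_n)\coloneqq(-x_n,x_1,\ldots,x_{n-1})
\]
takes $v_i$ to $v_{i+1}$. With the convention $x_{i+n}\coloneqq-x_i$, the formula $x_i=n/2-d(\theta,i)$ holds along $\Gamma_n$ for all $i$.

For $1\le k<n$, the pair $(x_i,x_{i+k})$ is affine in $\theta$ between the points $i$, $i+k$, $i+n$, $i+n+k$. At these points it visits, counterclockwise, the four vertices of
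\[
R_k\coloneqq\{(y,z):|y-z|\le k,\ |y+z|\le n-k\}.
\]
By Lemma~\ref{lem:projection}, every filling $T$ of $\Gamma_n$ satisfies
\begin{equation}\label{eq:projection}
\|T\|\bigl(\{x:(x_i,x_{i+k})\in A\}\bigr)\ge\cL^2(A\cap R_k)
\qquad\text{for all Borel }A\subset\R^2.
\end{equation}

\subsection{A family of disks}

Let $n\in\{3,4\}$ and $0<t\le1/2$, and put $b_i\coloneqq t(v_i+v_{i+1})$. Let $\Delta_n(t)$ be the union of the following faces, shown in Figure~\ref{fig:tiling}:
\begin{align*}
&\text{the core}&K&\coloneqq\conv\{b_i:i\text{ even}\},\\
&n\text{ ears}&E_i&\coloneqq\conv\{b_{i-1},b_i,b_{i+1}\},\quad i\text{ odd},\\
&2n\text{ parallelograms}&P_i&\coloneqq[b_{i-1},b_i]+(1-2t)[0,v_i],\\
&2n\text{ wedges}&W_i&\coloneqq b_i+(1-2t)\conv\{0,v_i,v_{i+1}\},\\
&2n\text{ corners}&C_i&\coloneqq(1-t)v_i+t\conv\{v_{i-1},v_i,v_{i+1}\}.
\end{align*}
The core is flat and has its centroid at $0$. It is a triangle if $n=3$, and the parallelogram with vertices $\pm b_0,\pm b_2$ if $n=4$. For $t=1/2$, the $P_i$ and $W_i$ collapse to edges and vertices of the other faces.

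\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=3.4,line join=round,font=\scriptsize]
\filldraw[fill=blue!12] (22.5:.7391)--(112.5:.7391)--(202.5:.7391)--(292.5:.7391)--cycle;
\foreach \r in {0,90,180,270}{
 \filldraw[fill=teal!30,rotate=\r] (22.5:.7391)--(67.5:.7391)--(112.5:.7391)--cycle;}
\foreach \r in {0,45,...,315}{
 \begin{scope}[rotate=\r]
 \filldraw[fill=red!22] (.6828,-.2828)--(.8828,-.2828)--(.8828,.2828)--(.6828,.2828)--cycle;
 \filldraw[fill=black!8] (.6828,.2828)--(.8828,.2828)--(.8243,.4243)--cycle;
 \filldraw[fill=orange!35] (.8828,-.2828)--(1,0)--(.8828,.2828)--cycle;
 \end{scope}}
\node at (0,0) {$K$};
\node at (67.5:.61) {$E_1$};
\node at (45:.78) {$P_1$};
\node[font=\tiny] at (45:.935) {$C_1$};
\node[font=\tiny] at (22.5:.865) {$W_0$};
\node at (0:1.07) {$v_0$};
\node at (45:1.07) {$v_1$};
\node at (90:1.05) {$v_2$};
\node at (22.5:.65) {$b_0$};
\node at (112.5:.65) {$b_2$};
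\end{tikzpicture}
\caption{The image of $\Delta_4(2/5)$ under the linear map $\Phi$.}
\label{fig:tiling}
\end{figure}

\begin{Prop}\label{prop:disks}
The set $\Delta_n(t)$ is an embedded polyhedral disk with boundary $\Gamma_n$, and
\[
\bM(\Delta_3(t))=\frac92+6\Bigl(t-\frac12\Bigr)^2,\qquad
\bM(\Delta_4(t))=\frac{44}5+20\Bigl(t-\frac25\Bigr)^2.
\]
\end{Prop}

\begin{proof}
We have $v_1=(n/2,n/2-1,\ldots,1-n/2)$ and
\begin{gather*}
e\coloneqq v_1-v_0=(1,\ldots,1),\qquad w\coloneqq v_2-v_0=(0,2,\ldots,2),\\
\sigma w=v_3-v_1=(-2,0,2,\ldots,2).
\end{gather*}
The images of $2e-w=(2,0,\ldots,0)$ under the powers of $\sigma$ span $\R^n$, so $v_1,\ldots,v_n$ is a basis. Hence there is a linear map $\Phi:\R^n\to\R^2$ with $\Phi(v_i)=(\cos(i\pi/n),\sin(i\pi/n))$ for all $i$. It maps $\Gamma_n$ onto the boundary of a regular $2n$-gon $Q$.

The points $\Phi(b_i)$ are the vertices of a smaller regular $2n$-gon, which is tiled by the images of the core and the ears. Its side $\Phi([b_{i-1},b_i])$ has outer normal $\Phi(v_i)$. So the $\Phi(P_i)$ are rectangles erected outwards on its sides, and the $\Phi(W_i)$ fill the gaps between them. The outer vertices of the $i$th rectangle are the images of
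\[
t(v_i+v_{i\pm1})+(1-2t)v_i=(1-t)v_i+tv_{i\pm1}.
\]
They lie on $\partial Q$, and what remains of $Q$ consists exactly of the triangles $\Phi(C_i)$. We have obtained a tiling of $Q$ in which two tiles meet only in the image of a common edge or vertex of the corresponding faces. Since $\Phi$ is injective on each face, it maps $\Delta_n(t)$ homeomorphically onto $Q$. With the orientation taken from $Q$, this disk has boundary $\Gamma_n$.

For $i<j$, the $ij$-minor of $v_1\wedge e$ is $j-i$. That of $v_1\wedge w$ is $n$ if $i=1$, and is $2(j-i)\le2n-4\le n$ otherwise. The nonzero minors of $e\wedge w$ equal $2$, and those of $w\wedge\sigma w$ equal $4$. Hence
\begin{align*}
\bM(E_1)&=\tfrac12t^2\mu(w\wedge\sigma w)=2t^2,\\
\bM(P_1)&=t(1-2t)\mu(v_1\wedge w)=nt(1-2t),\\
\bM(W_0)&=\tfrac12(1-2t)^2\mu(v_1\wedge e)=\tfrac12(n-1)(1-2t)^2,\\
\bM(C_1)&=\tfrac12t^2\mu(e\wedge w)=t^2.
\end{align*}
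Faces of the same kind are congruent under powers of $\sigma$. In the sum over all faces other than the core, the terms in $t^2$ cancel. The core consists of $n$ copies of $\conv\{0,b_0,b_2\}$, so
\[
\bM(\Delta_n(t))=n(n-1)-2n(n-2)t+\tfrac n2\,\mu(b_0\wedge b_2).
\]
For $n=3$, we have $b_0=t(2,0,-2)$ and $b_2=t(0,2,2)$, with largest minor $4t^2$. For $n=4$, we have $b_0=t(3,1,-1,-3)$ and $b_2=t(1,3,3,1)$, with largest minor $10t^2$. The two masses are therefore $6-6t+6t^2$ and $12-16t+20t^2$, as claimed.
\end{proof}

\subsection{The case \texorpdfstring{$n=2$}{n=2}}

Here $\Gamma_2$ bounds the square $R_1$, which has mass $2$. By~\eqref{eq:projection} with $A=\R^2$, no filling has smaller mass. This proves~\eqref{eq:main} with $D_2\coloneqq\frac\pi2R_1$.

\subsection{The case \texorpdfstring{$n=3$}{n=3}}\label{subsec:n3}

Since $x_{i+3}=-x_i$, the three sets
\[
\{x_1>0,\ x_2>0\},\qquad\{x_3>0,\ x_4>0\},\qquad\{x_5>0,\ x_6>0\}
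\]
are pairwise disjoint. The part of $R_1$ in the positive quadrant is divided by the line $y+z=1$ into a triangle of area $1/2$ and a rectangle of area $1$. By~\eqref{eq:projection}, every filling has mass at least $3/2$ in each of the three sets, and hence total mass at least $9/2$. Proposition~\ref{prop:disks} now gives~\eqref{eq:main} with $D_3\coloneqq\frac\pi3\Delta_3(1/2)$.

\subsection{The case \texorpdfstring{$n=4$}{n=4}}

Truncating $y+z$ and $y-z$ to the interval $[-2,2]$ retracts the plane onto $R_2=\{|y|+|z|\le2\}$. This map is $1$-Lipschitz on $\ell^2_\infty$, because $2\max(|y|,|z|)=|y+z|+|y-z|$. Applied to $(x_1,x_3)$ and to $(x_2,x_4)$, it gives a $1$-Lipschitz retraction $r$ of $\ell^4_\infty$ onto
\[
Y\coloneqq\{x:|x_1|+|x_3|\le2,\ |x_2|+|x_4|\le2\}\supset\Gamma_4.
\]

\begin{Prop}\label{prop:n4}
Every filling $T$ of $\Gamma_4$ satisfies $\bM(T)\ge44/5$.
\end{Prop}

\begin{proof}
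Replacing $T$ by $r_\#T$, we may assume that $\|T\|$ is concentrated on $Y$. Fix $0<a\le1/2$ and define, on $Y$,
\[
p_i\coloneqq\bone_{\{|x_i|>1+a\}},\qquad q_i\coloneqq\bone_{\{|x_i|>1-a\}}.
\]
At most one of $p_1$, $p_3$, $q_1q_3$ is nonzero at any point of $Y$, and the same holds for $p_2$, $p_4$, $q_2q_4$. Consequently
\[
\chi_{13}\coloneqq1-p_1-p_3-q_1q_3,\qquad\chi_{24}\coloneqq1-p_2-p_4-q_2q_4
\]
are the indicator functions of the sets where $(x_1,x_3)$, respectively $(x_2,x_4)$, lies in the cross
\[
\{(y,z):\max(|y|,|z|)\le1+a,\ \min(|y|,|z|)\le1-a\}\subset R_2.
\]
From $q_2+q_4\le1+q_2q_4$ and $p_1+p_3\le1$ we get
\[
(p_1+p_3)(q_2+q_4)\le p_1+p_3+q_2q_4.
\]
Adding the same inequality with odd and even indices exchanged gives
\begin{equation}\label{eq:overlap}
(p_1+p_3)(q_2+q_4)+(p_2+p_4)(q_1+q_3)+\chi_{13}+\chi_{24}\le2.
\end{equation}

We integrate~\eqref{eq:overlap} against $\|T\|$ and apply~\eqref{eq:projection} to each term. The cross is a square of side $2(1+a)$ with four squares of side $2a$ removed. So $\chi_{13}$ and $\chi_{24}$ each contribute at least $4(1+a)^2-16a^2$.

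The eight other terms are $p_iq_{i+1}$ and $q_ip_{i+1}$ for $1\le i\le4$. The rectangle $R_1$ is symmetric about the origin and about the diagonal, so each of them contributes at least twice the area of $R_1\cap\{y>1+a,\ z>1-a\}$. This region is the triangle
\[
\{y>1+a,\ z>1-a,\ y+z\le3\},
\]
of area $1/2$, without its tip $\{y-z>1\}$. The tip has vertices $(2\pm a,1-a)$ and $(2,1)$, and area $a^2$. Dividing the integrated inequality by $2$, we find
\[
\bM(T)\ge4(1+a)^2-16a^2+8\Bigl(\frac12-a^2\Bigr)=\frac{44}5-20\Bigl(a-\frac15\Bigr)^2.
\]
Now take $a=1/5$.
\end{proof}

Propositions~\ref{prop:disks} and~\ref{prop:n4} give~\eqref{eq:main} with $D_4\coloneqq\frac\pi4\Delta_4(2/5)$, a disk with $29$ faces. This completes the proof of the theorem.

\begin{Rem}\label{rem:original}
The particular disks of~\cite{Z} are covered as well. For $n=2,3$ they coincide with ours. For $n=4$, put $c_i\coloneqq(b_{i-1}+b_i)/2$. Z\"ust's disk has, in place of the core and the ears, the eight triangles $\conv\{c_i,b_i,c_{i+1}\}$ and the eight triangles $\conv\{0,c_i,c_{i+1}\}$. Their images under $\Phi$ tile the same inner octagon. The former are copies of an ear at half scale, of mass $t^2/2$. The latter have mass $3t^2$, since $c_1=t(3,2,0,-2)$ and $c_2=t(2,3,2,0)$. The total is $28t^2$, as it is for the core and the ears. So that disk is also embedded and minimizing.
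\end{Rem}

\subsection{Lower bounds for fillings of the circle}

Suppose that a metric space $X$ contains an isometric copy of $\mathbb S^1$, and multiply its metric by $4/\pi$. Each coordinate of $\rho_4$ has a $1$-Lipschitz extension to $X$, given by the same formula $2-d(\,\cdot\,,i)$. Composing with $r$, we obtain a $1$-Lipschitz map $F:X\to Y$ that extends $\rho_4$. It yields the two consequences drawn in~\cite[Corollaries~4.5 and~4.6]{Z}.

\begin{Cor}[Metric fillings]\label{cor:metric}
If a $2$-current $T$ in a complete metric space is bounded by an oriented isometric copy of $\mathbb S^1$, then $\bM(T)\ge11\pi^2/20$.
\end{Cor}

\begin{proof}
The current $F_\#T$ fills $\Gamma_4$ and has mass at most $(4/\pi)^2\bM(T)$. Apply Proposition~\ref{prop:n4}.
\end{proof}

The proof of Proposition~\ref{prop:n4} uses only that $\|T\|$ is a measure on $Y$ satisfying~\eqref{eq:projection}. For surfaces this makes currents unnecessary.

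\begin{Cor}[Riemannian fillings]\label{cor:riemannian}
A compact Riemannian surface $\Sigma$, orientable or not, has area at least $11\pi^2/20$ if the distance of $\Sigma$ makes $\partial\Sigma$ isometric to $\mathbb S^1$.
\end{Cor}

\begin{proof}
Rescale $\Sigma$ as above. The map $(F_i,F_{i+k})$ sends $\partial\Sigma$ homeomorphically onto $\partial R_k$. Its image contains $R_k$, since otherwise $\partial R_k$ would bound modulo $2$ in the complement of an interior point. Its Jacobian is at most $|\nabla F_i|\,|\nabla F_{i+k}|\le1$ almost everywhere. By the area formula, the image under $F$ of the area measure satisfies~\eqref{eq:projection} in place of $\|T\|$. The rescaled area is therefore at least $44/5$.
\end{proof}

\begin{Rem}\label{rem:groups}
As in~\cite[Remark~4.3]{Z}, the coefficients may lie in any complete normed Abelian group $G$. Let $T$ be a rectifiable $G$-chain~\cite{DPH} bounded by the circle with multiplicity $g$, and define $\|T\|$ by integrating the norm of the multiplicity against Gromov's mass$^\ast$ area. By the constancy theorem~\cite[Theorem~6.4]{DPH2}, a compactly supported $2$-cycle in the plane with coefficients in $G$ is zero. Hence $(F_i,F_{i+k})_\#T=g\curr{R_k}$. Mass$^\ast$ area equals $\cL^2$ on $\ell^2_\infty$ and is not increased by $1$-Lipschitz maps, so $\|F_\#T\|$ satisfies~\eqref{eq:projection} with a factor $|g|$ on the right. In the original scale this gives $\bM(T)\ge|g|\,11\pi^2/20$.
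\end{Rem}

\subsection*{Origin of the arguments and use of AI}

The proof was obtained by studying the examples of~\cite{Z}, and several ingredients are Z\"ust's. The faces $P_i,W_i,C_i$ generalize the outer faces of his $D_4$, and he too proves embeddedness by projecting onto a regular polygon. His calibration for $n=3$ gives weight $1/2$ to the three sets of Section~\ref{subsec:n3} and to their antipodal images. For $a=1/5$, the left side of~\eqref{eq:overlap} equals, on the injective hull, twice the sum of the coefficients of his calibration for $n=4$; his case analysis also starts from the two inequalities defining $Y$. The covering argument modulo $2$ in Corollary~\ref{cor:riemannian} is classical and appears in this setting in~\cite[Lemma~3.4]{CLZ}. This note was written by an AI system. No step relies on a computer calculation.

\end{document}
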